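\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\diag}{diag}

\title[Fourier integrators without loss of derivatives]{Fourier integrators of arbitrary order without loss of derivatives for the cubic nonlinear Schr\"odinger equation}
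\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known fast integrators of order two or more for the periodic cubic Schr\"odinger equation require more regularity of the solution than is measured by the error norm. We remove this loss in one space dimension. For every $r\ge0$ and every $\nu$ we construct an explicit scheme that converges with order $\nu$ in $H^r$ for initial data in $H^r$. A step of size $\tau$ with frequency cutoff $N$ takes $\mathcal O(N\log^3(N/\tau))$ operations. If the order grows with $N$, the error for data in $H^s$, $s>r$, is $\mathcal O(N^{r-s})$, and the whole computation costs $N$ times a power of $\log N$. This is optimal up to the logarithms. The main tool is a fast algorithm, based on the Zakharov--Shabat system, for all terms of the Duhamel expansion. In dimension $d\ge2$ a different algorithm of quasi-linear cost per step has order $s-r/2-d/4$ in $H^r$ for solutions in $H^s$, $s\ge r>d/2$. For second order it needs fewer than two additional derivatives, and none if $r\ge d/2+4$.
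\end{abstract}

\maketitle

\section{Introduction}

We study the numerical solution of the cubic nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_tu=-\Delta u+\mu|u|^2u,\qquad u(0)=u_0,\qquad x\in\T^d=(\R/2\pi\Z)^d,\quad\mu\in\R,
\end{equation}
with rough initial data. Classical time discretizations lose two derivatives per order. Strang splitting, for example, has order two in $H^r$ for solutions in $H^{r+4}$ \cite{Lub}. Low-regularity integrators, introduced for \eqref{nls} in \cite{OS}, reduce this loss while keeping the cost of a step quasi-linear in the number of unknowns. Kn\"oller, Ostermann and Schratz \cite{KOS} obtained order two in $H^r$, $r>d/2$, for solutions in $H^{r+2}$ if $d=1$ and in $H^{r+3}$ if $d\ge2$.

These requirements have since been lowered several times. For $d\ge2$, order two holds for solutions in $H^{r+2}$ \cite{BS,OWY}; the paper \cite{BS} also contains schemes of arbitrary order, with loss of derivatives. For $d=1$, Wu and Yao \cite{WY} obtained order one without loss for $r>3/2$, and Cao, Li and Lin \cite{CLL} obtained essentially order two in $L^2$ for data in $H^{5/3}$. Recently, Luo, Wang and Wang \cite{LWW} proved order three in $H^r$ for data in $H^{r+2}$, where $r>1/2$ or $r=0$. Data in $H^s$ with $0<s\le1$ are treated in \cite{ORS} and by Cao, Li, Wu and Yao \cite{CLWY}, who reach any order below $\min\{3s/2,(1+s)/2\}$ in $L^2$.

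There is an obvious candidate for a scheme without loss. Iteration of Duhamel's formula expands the flow $\Phi^t$ of \eqref{nls} as $\Phi^t(v)=\sum_{j\ge1}U_j(t;v)$, where
\begin{equation}\label{duh}
U_1(t)=\ee^{it\Delta}v,\qquad
U_j(t)=-i\mu\sum_{j_1+j_2+j_3=j}\int_0^t\ee^{i(t-\xi)\Delta}\bigl[U_{j_1}\overline{U_{j_2}}U_{j_3}\bigr](\xi)\dd\xi .
\end{equation}
Only odd $j$ contribute. As pointed out in \cite{KOS}, truncations of this series have arbitrarily high order and need no additional derivatives. They were set aside there because resonances require separate treatment and because, for $d=1$ and $N$ modes, direct summation of $U_3$ alone takes $\mathcal O(N^3)$ operations. The schemes cited above therefore replace the oscillatory integrals by simpler ones, which is where derivatives are lost.

We show that for $d=1$ \emph{every} term $U_j$ can be evaluated in quasi-linear time, with polylogarithmic dependence on the tolerance and polynomial dependence on $j$ (Theorem~\ref{thm:fast}). For every $r\ge0$, every $\nu\in\mathbb N$ and $u_0\in H^r(\T)$, this gives a fully discrete scheme with step size $\tau$ such that
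\[
\|u(t_n)-u^n\|_r\le c\,(\tau^\nu+\sigma_N),\qquad t_n=n\tau\le T,
\]
at $\mathcal O(N\log^3(N/\tau))$ operations per step (Theorem~\ref{thm:1d} and Corollary~\ref{cor:order}). The constant depends on $u_0$ only through $\|u_0\|_r$, and there is no CFL condition. The spatial error $\sigma_N$ does not depend on $\tau$, tends to zero, and is $\mathcal O(N^{r-s})$ if $u_0\in H^s$. One can also keep $\tau$ fixed and let the order grow. The error $\mathcal O(N^{r-s})$ is then reached at a \emph{total} cost of $N$ times a power of $\log N$, which is optimal up to that factor (Corollary~\ref{cor:opt}). For comparison, a third-order scheme needs about $N^{2/3}$ steps to match the spatial $L^2$ error of $H^2$ data.

For $d\ge2$ we obtain order $s-r/2-d/4$ in $H^r$ for solutions in $H^s$, $s\ge r>d/2$, again at quasi-linear cost per step (Theorem~\ref{thm:dd}). This lowers the regularity required in \cite{BS,OWY} for order two for every $r>d/2$. It removes the loss at order $\nu$ only when $r\ge d/2+2\nu$.

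The one-dimensional algorithm uses the Lax pair of Zakharov and Shabat \cite{ZS}. We give all frequencies a small imaginary part, which removes the resonances, and linearize the expansion \eqref{duh} by a triangular scattering map. The link between perturbation series and inverse scattering is classical \cite{Ros}, as is the use of residues of a Jost series as spectral data \cite{Gas}. To evaluate the scattering map we adapt the product tree from the fast nonlinear Fourier transform of Wahls and Poor \cite{WP}. Integrability has also been used for rigorous numerical solvers for the Ablowitz--Ladik lattice \cite{BG} and for the Benjamin--Ono and related equations \cite{ACD}.

Section~\ref{sec:c1} contains the construction for $d=1$ and Section~\ref{sec:a1} its error analysis. Sections~\ref{sec:cd} and~\ref{sec:ad} do the same for $d\ge2$. Section~\ref{sec:concl} states what remains open.

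We use the following notation. Let $\langle\nabla\rangle=(1-\Delta)^{1/2}$, $\|f\|_r=\|\langle\nabla\rangle^rf\|_{L^2}$ and $\|f\|_A=\sum_k|\hat f_k|$. Then $\|f\|_A\le c\|f\|_r$ for $r>d/2$. By Young's inequality, a $j$-linear Fourier multiplier $\mathcal M$ with symbol bounded by one satisfies, for $r\ge0$,
\begin{equation}\label{tame}
\|\mathcal M(f_1,\dots,f_j)\|_A\le\prod_l\|f_l\|_A,\qquad
\|\mathcal M(f_1,\dots,f_j)\|_r\le c_{j,r}\sum_l\|f_l\|_r\prod_{l'\ne l}\|f_{l'}\|_A .
\end{equation}
The space of trigonometric polynomials with frequencies in $[-N,N]^d$ is $\PP_N$, and $\Pi_N$ is the orthogonal projection onto it. Throughout, $N\ge2$ and $0<\tau\le1$. Functions are given by their Fourier coefficients. An \emph{operation} is an arithmetic operation, a conjugation or an evaluation of the exponential function in $\C$; for rounding errors see Remark~\ref{rem:bits}.

\section{Construction of the integrator in one dimension}\label{sec:c1}

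In this section $d=1$, $M=2m+1\ge3$, and $v\in\PP_N$ satisfies $\|v\|_0\le R$. Our aim is to compute $U_1(\tau;v),\dots,U_M(\tau;v)$. Constants depend only on $\mu$ and $R$, and not on $M$. Recursions like \eqref{duh} will be estimated as follows.

\begin{lemma}\label{lem:major}
Let $a,b>0$, and let $a_j\ge0$ satisfy $a_1\le a$ and $a_j\le b\sum_{j_1+j_2+j_3=j}a_{j_1}a_{j_2}a_{j_3}$ for $j\ge2$. Then $a_j\le2a(8ba^2)^{(j-1)/2}$.
\end{lemma}

\begin{proof}
Put $x=(8ba^2)^{-1/2}$ and $f_j=\sum_{l\le j}a_lx^l$. Then $f_j\le ax+bf_{j-1}^3$, and induction gives $f_j\le2ax$.
\end{proof}

\subsection{A complex shift of the frequencies}

By a \emph{series} we mean an expression $f=\sum_{j=0}^M\lambda^jf_j$ with $f_j\in\PP_{jN}$. Series are multiplied modulo $\lambda^{M+1}$ and conjugated coefficientwise. For $z\in\C$ put
\[
Df=\sum_j\lambda^j(\partial_x+jz)f_j .
\]
This is differentiation in $x$ after $\lambda$ has been replaced by $\lambda\ee^{zx}$. In particular, $D$ obeys the product rule. Consider the system
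\begin{equation}\label{sys}
\partial_tq=iD^2q-2iq^2p,\qquad \partial_tp=-iD^2p+2ip^2q,\qquad q(0)=\lambda v,\quad p(0)=\tfrac\mu2\lambda\bar v
\end{equation}
for series with $q_0=p_0=0$. The coefficients $q_j,p_j$ solve linear ordinary differential equations forced by coefficients of lower degree. Hence they exist for all $t$ and are entire in $z$. For real $z$, uniqueness gives $p=\frac\mu2\bar q$. For $z=0$ we therefore have $q_j=U_j$.

\begin{lemma}\label{lem:shift}
Let $z_0=1/(3M^2N)$. There is $B=(cN)^M\ge1$ such that, for $|z|\le z_0$, $0\le t\le1$ and $j\le M$,
\[
\|q_j(t)\|_A\le B,\qquad \|q_j(t)-U_j(t;v)\|_A\le2B|z|/z_0 .
\]
\end{lemma}

\begin{proof}
For $|k|\le jN$ we have $|(ik+jz)^2+k^2|\le1$. Therefore
\begin{equation}\label{prop}
\|\ee^{\pm it(\partial_x+jz)^2}f\|_A\le3\|f\|_A\qquad\text{for }f\in\PP_{jN}.
\end{equation}
Since $\|v\|_A\le c\sqrt N$, Duhamel's formula shows that Lemma~\ref{lem:major} applies to $a_j=\sup_t\max\{\|q_j\|_A,\|p_j\|_A\}$ with $a=c\sqrt N$ and $b=6$. This gives the first bound. The second follows from the Schwarz lemma in $z$.
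\end{proof}

\subsection{Linearizing coordinates}

From now on $0<z\le z_0$. Let $q$ be any series with $q_0=0$, and put $p=\frac\mu2\bar q$. For $\eta\in\C$ we look for a pair of series $\psi=(\alpha,\beta)^{\top}$ with
\begin{equation}\label{zs}
D\psi=\sX\psi,\qquad \sX=\begin{pmatrix}\eta&q\\p&0\end{pmatrix},\qquad\psi_0=\begin{pmatrix}0\\1\end{pmatrix}.
\end{equation}
In degree $j\ge1$ this reads
\begin{equation}\label{rec}
(\partial_x+jz-\eta)\alpha_j=\sum_{l=1}^jq_l\beta_{j-l},\qquad
(\partial_x+jz)\beta_j=\sum_{l=1}^jp_l\alpha_{j-l}.
\end{equation}
There is a unique solution if $\operatorname{Re}\eta\notin\{z,2z,\dots,Mz\}$. The coefficient $\psi_j$ is rational in $\eta$, and its poles have real parts in $\{z,\dots,jz\}$. Consequently,
\begin{equation}\label{regular}
\psi_0,\dots,\psi_{j-1}\ \text{ are regular at }\ \eta_{j,k}=jz+ik,\quad k\in\Z .
\end{equation}
This separation of the poles is the reason for the shift. Define $S_j(q)\in\PP_{jN}$ by
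\begin{equation}\label{defS}
\widehat{S_j(q)}_k=\lim_{\eta\to\eta_{j,k}}(\eta_{j,k}-\eta)\,\widehat{(\alpha_j)}_k
=\sum_{l=1}^j\widehat{(q_l\beta_{j-l})}_k\Big|_{\eta=\eta_{j,k}} .
\end{equation}
The coefficient $q_j$ enters only through the term $q_j\beta_0=q_j$, and higher coefficients do not enter. Hence
\begin{equation}\label{tri}
S_j(q)=q_j+S_j(q_{<j}),\qquad q_{<j}=\sum_{l<j}\lambda^lq_l .
\end{equation}

\begin{lemma}\label{lem:lin}
The solution of \eqref{sys} satisfies $S_j(q(t))=\ee^{it(\partial_x+jz)^2}S_j(\lambda v)$. Thus
\begin{equation}\label{formula}
q_j(\tau)=\ee^{i\tau(\partial_x+jz)^2}S_j(\lambda v)-S_j\bigl(q_{<j}(\tau)\bigr),\qquad1\le j\le M .
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
\sY=i\begin{pmatrix}\eta^2-qp&\eta q+Dq\\ \eta p-Dp&qp\end{pmatrix}.
\]
Multiplying out and using \eqref{sys}, we find
\[
D\sY-\sX\sY+\sY\sX=\begin{pmatrix}0&iD^2q-2iq^2p\\-iD^2p+2ip^2q&0\end{pmatrix}=\partial_t\sX .
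\]
Hence $\chi=\partial_t\psi-\sY\psi$ solves $D\chi=\sX\chi$. Moreover $\chi_0=0$, because $\sY_0=\diag(i\eta^2,0)$. For $\operatorname{Re}\eta\notin\{z,\dots,Mz\}$ the recursion \eqref{rec} then forces $\chi=0$. The first component of this identity in degree $j$ is
\[
\partial_t\alpha_j=i\eta^2\alpha_j+\sum_{l=1}^j[\sY_l\psi_{j-l}]_1 .
\]
Integrate in $t$, take the $k$th Fourier coefficient, multiply by $\eta_{j,k}-\eta$ and let $\eta\to\eta_{j,k}$. The sum disappears by \eqref{regular}. We obtain $\partial_t\widehat{S_j(q)}_k=i\eta_{j,k}^2\widehat{S_j(q)}_k$, which is the first assertion. The second follows from \eqref{tri}.
\end{proof}

We call a series $q$ \emph{admissible} if $q_0=0$ and $\|q_l\|_A\le2B$ for all $l$. Put $\Gamma=(c_*B/z)^{M+1}$, where $c_*\ge1$ is a constant large enough for the next two lemmas.

\begin{lemma}\label{lem:lip}
For admissible $q$ and $\tilde q$ we have $\|S_j(q)-S_j(\tilde q)\|_A\le\Gamma\max_l\|q_l-\tilde q_l\|_A$.
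\end{lemma}

\begin{proof}
Insert \eqref{rec} repeatedly into \eqref{defS}. This writes $S_j(q)$ as a sum over the at most $2^{j-1}$ compositions $j=l_1+\dots+l_n$ with $n$ odd. Each summand is a multilinear Fourier multiplier applied to $q_{l_1},p_{l_2},\dots,q_{l_n}$. Its symbol is the reciprocal of a product of $n-1$ numbers whose real parts are nonzero integer multiples of $z$, so it is bounded by $z^{1-n}$. Now change one argument at a time and use \eqref{tame}.
\end{proof}

\subsection{Fast computation of the coordinates}

In \eqref{defS} every Fourier coefficient needs its own value of $\eta$, so direct evaluation has at least quadratic cost. A monodromy matrix allows us to treat all these values together. Let $J$ be the smallest power of two with $J\ge64MN$.

\begin{lemma}\label{lem:fastS}
Let $q$ be admissible, $j\le M$, and let $L\ge M+\log_2J$ be an integer. In $\mathcal O(M^5NL^3)$ operations one can compute $\tilde S_j(q)\in\PP_{jN}$ with
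\[
\|\tilde S_j(q)-S_j(q)\|_A\le\Gamma\,2^{-L}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to the monodromy matrix.} By \eqref{zs}, the function $\Psi(x)=\sum_l\lambda^l\ee^{lzx}\psi_l(x)$ solves, modulo $\lambda^{M+1}$,
\begin{equation}\label{ode}
\Psi'=\bigl(\diag(\eta,0)+Q\bigr)\Psi,\qquad Q=\sum_{l\ge1}\lambda^lQ_l,\quad Q_l(x)=\ee^{lzx}\begin{pmatrix}0&q_l(x)\\p_l(x)&0\end{pmatrix}.
\end{equation}
Let $\sT=\sum_l\lambda^l\sT_l(\eta)$ be the transfer matrix of \eqref{ode} from $0$ to $2\pi$. It is entire in $\eta$, and $\sT_0=\diag(\ee^{2\pi\eta},1)$. Since the $\psi_l$ are periodic, the identity $\Psi(2\pi)=\sT\Psi(0)$ becomes
\begin{equation}\label{mono}
(\ee^{2\pi lz}-\sT_0)\,\psi_l(0)=\sum_{n=1}^l\sT_n\psi_{l-n}(0).
\end{equation}
At $\eta=\eta_{j,k}$ we have $\sT_0=\diag(\ee^{2\pi jz},1)$. For $1\le l<j$ the matrix on the left of \eqref{mono} then has an inverse of norm at most $1/z$, and \eqref{mono} determines $\psi_l(0)$. For $l=j$, \eqref{rec} and \eqref{defS} show that $\alpha_j(0)=\widehat{S_j(q)}_k/(\eta_{j,k}-\eta)+\mathcal O(1)$ as $\eta\to\eta_{j,k}$. In this limit the first component of \eqref{mono} gives
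\begin{equation}\label{SfromT}
\widehat{S_j(q)}_k=\frac{\ee^{-2\pi jz}}{2\pi}\sum_{n=1}^j\bigl[\sT_n\psi_{j-n}(0)\bigr]_1\Big|_{\eta=\eta_{j,k}} .
\end{equation}
It therefore suffices to approximate $\sT$ at the points $\eta=\eta_{j,k}$ with $|k|\le jN$.

\emph{Step 2: a polynomial approximation.} Put $h=2\pi/J$, $\omega=\ee^{h\eta}$ and $\omega^y=\ee^{yh\eta}$. At the points in question $|h\eta|\le2MNh\le1/5$, so that $|\omega-1|\le1/4$. Consider the cell $x=(a+y)h$, $0\le y\le1$, where $a\in\{0,\dots,J-1\}$. The substitution $\Psi=\Lambda\phi$ with $\Lambda=\diag(\omega^y,1)$ turns \eqref{ode} into
\[
\partial_y\phi=hG\phi,\qquad G=\Lambda^{-1}Q\Lambda,\qquad
G_l=\begin{pmatrix}0&\omega^{-y}\ee^{lzx}q_l\\ \omega^{y}\ee^{lzx}p_l&0\end{pmatrix}.
\]
Define $\tilde G$ by two replacements. First, replace $\omega^{\pm y}$ by $\sum_{n<L}\binom{\pm y}{n}(\omega-1)^n$. The binomial coefficients have modulus at most one, so the error is at most $c\,4^{-L}$. Second, replace $\ee^{lzx}q_l$ and $\ee^{lzx}p_l$ by their Taylor polynomials at $y=0$ of degree less than $L$. The $n$th derivatives of these functions with respect to $y$ are bounded by $cB(2MNh)^n\le cB\,5^{-n}$, since $Mz\le1$. The piecewise defined matrix $\tilde Q=\Lambda\tilde G\Lambda^{-1}$ thus satisfies
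\begin{equation}\label{Qerr}
|Q_l|+|\tilde Q_l|\le cB,\qquad|Q_l-\tilde Q_l|\le cB\,2^{-L}\qquad\text{on }[0,2\pi].
\end{equation}
Let $\tilde\sT$ be the transfer matrix of \eqref{ode} with $\tilde Q$ in place of $Q$. Then
\begin{equation}\label{product}
\tilde\sT=F_{J-1}\cdots F_1F_0,\qquad F_a=\diag(\omega,1)\sum_{l=0}^M\lambda^l\phi_l(1),
\end{equation}
where, on cell $a$, $\phi_0=I$ and $\phi_l(y)=h\int_0^y\sum_{n=1}^l\tilde G_n\phi_{l-n}\dd y'$. The matrix $\phi_l$ is a polynomial of degree at most $2lL$ in $y$ and at most $lL$ in $\omega$, and its coefficients do not depend on $\eta$. We define $\tilde S_j(q)$ by using $\tilde\sT$ in place of $\sT$ in \eqref{mono}, for $l<j$, and in \eqref{SfromT}.

\emph{Step 3: the error.} We have $\tilde\sT_0=\sT_0$. For $l\ge1$, and with $H(x)=\diag(\ee^{x\eta},1)$, the matrix $\sT_l$ is the sum over all compositions $l=l_1+\dots+l_n$ of
\[
\int_{0<x_1<\dots<x_n<2\pi}H(2\pi-x_n)Q_{l_n}(x_n)H(x_n-x_{n-1})\cdots Q_{l_1}(x_1)H(x_1)\dd x_1\cdots\mathrm dx_n .
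\]
The same holds for $\tilde\sT_l$ with $\tilde Q$. The norms of the factors $H$ have product $\ee^{2\pi jz}\le c$. So \eqref{Qerr} yields
\[
|\sT_l|+|\tilde\sT_l|\le(cB)^l,\qquad|\sT_l-\tilde\sT_l|\le(cB)^l2^{-L}.
\]
By \eqref{mono}, the right-hand side of \eqref{SfromT} is a sum over the compositions of $j$. Each summand is a product of the corresponding matrices $\sT_l$ and of fewer than $j$ inverses of norm at most $1/z$. The error in one Fourier coefficient is therefore at most $(cB/z)^M2^{-L}$. There are at most $2MN+1\le1/z$ coefficients, which proves the error bound.

\emph{Step 4: the cost.} Up to explicit factors, the Taylor coefficients in Step 2 are the values of $(\partial_x+lz)^nq_l$ and their conjugates at the points $ah$. They are found by $\mathcal O(ML)$ fast Fourier transforms (FFTs) of length $J$. Each $F_a$ requires $\mathcal O(M^2)$ products of polynomials in $(y,\omega)$ of degree $\mathcal O(ML)$. With FFT multiplication, all cells together take $\mathcal O(JM^4L^2\log(ML))$ operations.

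We form the product \eqref{product} along a balanced binary tree. The part of $F_a$ of degree zero in $\lambda$ is $\diag(\omega,1)$, and we work modulo $\lambda^{M+1}$. Hence a product of $n$ consecutive factors has degree at most $n+ML\le2nML$ in $\omega$. Each of the $\log_2J$ levels of the tree thus takes $\mathcal O(JM^3L\log(JML))$ operations.

The evaluation points are $\omega=\ee^{hjz}\ee^{2\pi ik/J}$. After scaling the coefficients and reducing the exponents modulo $J$, one FFT evaluates an entry of $\tilde\sT_l$ at all of them. Finally, \eqref{mono} and \eqref{SfromT} take $\mathcal O(M^2)$ operations for each $k$. Since $\log(JML)=\mathcal O(L)$ and $J=\mathcal O(MN)$, the total is $\mathcal O(M^5NL^3)$.
\end{proof}

\subsection{A Fourier integrator of arbitrary order}

We now combine the preceding lemmas.

\begin{theorem}\label{thm:fast}
Let $d=1$, $v\in\PP_N$, $\|v\|_0\le R$ and $0<\tau,\varepsilon\le1$. In $\mathcal O(M^{15}N\log^3(N/\varepsilon))$ operations one can compute $\tilde U_j\in\PP_{jN}$, $1\le j\le M$, such that
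\[
\sum_{j=1}^M\|\tilde U_j-U_j(\tau;v)\|_A\le\varepsilon .
\]
The implied constant depends only on $\mu$ and $R$.
\end{theorem}

\begin{proof}
Choose $z=\varepsilon z_0/(4MB)$ and $L=\lceil\log_2(8M^2\Gamma^M/\varepsilon)\rceil$. Then $L\ge M+\log_2J$. Following \eqref{formula}, compute successively
\begin{equation}\label{algo}
\tilde U_j=\ee^{i\tau(\partial_x+jz)^2}\tilde S_j(\lambda v)-\tilde S_j\Bigl(\sum_{l<j}\lambda^l\tilde U_l\Bigr),\qquad j=1,\dots,M .
\end{equation}
Put $e_0=0$ and $e_j=\max_{l\le j}\|\tilde U_l-q_l(\tau)\|_A$. If $e_{j-1}\le1$, both arguments in \eqref{algo} are admissible by Lemma~\ref{lem:shift}. Then \eqref{prop}, \eqref{formula} and Lemmas~\ref{lem:lip} and~\ref{lem:fastS} give
\[
e_j\le\Gamma e_{j-1}+4\Gamma2^{-L}.
\]
By induction, $e_j\le4j\Gamma^j2^{-L}\le\varepsilon/(2M)$. Lemma~\ref{lem:shift} also gives $\|q_j(\tau)-U_j(\tau;v)\|_A\le\varepsilon/(2M)$, and the error bound follows. Finally, $\log(c_*B/z)=\mathcal O(M\log(N/\varepsilon))$, so $L=\mathcal O(M^3\log(N/\varepsilon))$. The $2M$ applications of Lemma~\ref{lem:fastS} have the stated cost.
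\end{proof}

Given $r\ge0$, $m\ge1$ and $0<\varepsilon\le1$, our integrator is
\begin{equation}\label{scheme}
u^0=\Pi_Nu_0,\qquad u^{n+1}=\Pi_N\sum_{j=1}^{2m+1}\tilde U_j .
\end{equation}
Here the $\tilde U_j$ are computed from $v=u^n$ by Theorem~\ref{thm:fast} with tolerance $\varepsilon/(3(2N)^r)$. With this choice, $u^{n+1}$ differs from $\Pi_N\sum_{j\le2m+1}U_j(\tau;u^n)$ by at most $\varepsilon$ in $H^r$.

\begin{remark}\label{rem:bits}
The terms of \eqref{algo} contain negative powers of $z$ which cancel, so extended precision is needed. This does not destroy the quasi-linear cost. Apart from the computation of explicit constants, the algorithm is a circuit of additions, multiplications and conjugations whose depth is polynomial in $L$. The moduli of the coefficients of the polynomial $\tilde G_l$ sum to at most $cB2^L$. For the part of degree $l$ in $\lambda$ of any partial product in \eqref{product}, they sum to at most $(cB2^L)^l$. Hence all intermediate values are bounded by $\exp(L^c)$, and so is the amplification of a rounding error through the circuit. A word length polynomial in $M$ and $\log(N/\varepsilon)$ is therefore sufficient.
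\end{remark}

\section{Error analysis in one dimension}\label{sec:a1}

To reach all $r\ge0$ we use space-time norms. For an interval $I=[a,a+\theta]$ with $0<\theta\le1$ put
\[
\|w\|_{X^r(I)}=\sup_{t\in I}\|w(t)\|_r+\theta^{-1/8}\|\langle\nabla\rangle^rw\|_{L^4(I\times\T)},\qquad
\|g\|_{Y^r(I)}=\theta^{1/8}\|\langle\nabla\rangle^rg\|_{L^{4/3}(I\times\T)} .
\]
The next lemma is standard, see \cite{Bou}. We recall the proof in order to keep track of $\theta$.

\begin{lemma}\label{lem:str}
Let $r\ge0$. With constants independent of $I$,
\begin{gather}
\Bigl\|\ee^{i(t-a)\partial_x^2}f+\int_a^t\ee^{i(t-\xi)\partial_x^2}g(\xi)\dd\xi\Bigr\|_{X^r(I)}\le c\bigl(\|f\|_r+\|g\|_{Y^r(I)}\bigr),\label{str}\\
\|w_1\overline{w_2}w_3\|_{Y^r(I)}\le c\,\theta^{1/2}\sum_{l=1}^3\|w_l\|_{X^r(I)}\prod_{l'\ne l}\|w_{l'}\|_{X^0(I)}.\label{tril}
\end{gather}
\end{lemma}

\begin{proof}
The $n$th Fourier coefficient of $|\ee^{it\partial_x^2}f|^2$ has modulus $|\sum_k\hat f_{k+n}\overline{\hat f_k}\ee^{-2itnk}|$. The integral of its square over $I$ is at most $c\theta\|f\|_0^4$ by the Cauchy--Schwarz inequality. For $n\ne0$ it is also at most $(\theta+\pi/|n|)\sum_k|\hat f_{k+n}\hat f_k|^2$, by Parseval's identity in $t$. Use the first bound for $|n|\le\theta^{-1/2}$ and the second otherwise. This gives $\|\ee^{it\partial_x^2}f\|_{L^4(I\times\T)}\le c\theta^{1/8}\|f\|_0$.

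By duality, \eqref{str} holds for the supremum part of the norm, and for the $L^4$ part if the integral is taken over all of $I$. The Christ--Kiselev lemma \cite{CK} says that restricting an integral operator from $L^{p_1}_t$ to $L^{p_2}_t$ to the region $\xi<t$ increases its norm by at most a constant factor if $p_1<p_2$. As $4/3<4$, we obtain \eqref{str}.

Estimate \eqref{tril} follows from H\"older's inequality and, for $r>0$, two applications of the fractional Leibniz rule on the torus \cite{BOZ},
\[
\|\langle\nabla\rangle^r(fg)\|_{L^{p_0}}\le c\bigl(\|\langle\nabla\rangle^rf\|_{L^{p_1}}\|g\|_{L^{p_2}}+\|f\|_{L^{p_1}}\|\langle\nabla\rangle^rg\|_{L^{p_2}}\bigr),
\]
with $(p_0,p_1,p_2)=(4/3,4,2)$ and $(2,4,4)$.
\end{proof}

For $u_0\in L^2(\T)$, equation \eqref{nls} has a unique global solution in $C_tL^2_x\cap L^4_{\rm loc}$, and its $L^2$ norm is conserved \cite{Bou}. The contraction argument based on Lemma~\ref{lem:str} gives
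\begin{equation}\label{persist}
\|u\|_{X^r([a,a+\theta])}\le c\|u(a)\|_r\qquad\text{for }\theta\le\theta_0,
\end{equation}
where $\theta_0$ depends only on $r$, $\mu$ and a bound for $\|u(a)\|_0$. On bounded time intervals, $\sup_t\|u(t)\|_r$ and $\|\langle\nabla\rangle^r(|u|^2u)\|_{L^{4/3}}$ are therefore bounded in terms of $\|u_0\|_r$. We measure the spatial error by
\begin{equation}\label{sigma}
\sigma_N=\|(1-\Pi_N)u_0\|_r+\|(1-\Pi_N)\langle\nabla\rangle^r(|u|^2u)\|_{L^{4/3}([0,T+1]\times\T)} .
\end{equation}
By the theorem of M.~Riesz, the $\Pi_N$ are uniformly bounded on $L^{4/3}(\T)$ and converge strongly to the identity. Summation by parts shows moreover that $(1-\Pi_N)\langle\nabla\rangle^{r-s}$ has norm $\mathcal O(N^{r-s})$ on this space for $s>r$. Hence
\begin{equation}\label{sigmarate}
\sigma_N\to0\quad\text{if }u_0\in H^r,\qquad\qquad\sigma_N\le cN^{r-s}\quad\text{if }u_0\in H^s,\ s>r .
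\end{equation}

Let $\kappa=1$ if $r>1/2$, and $\kappa=1/2$ if $0\le r\le1/2$.

\begin{lemma}\label{lem:local}
Let $\|v\|_r\le R$. There are $c,c_0\ge1$, depending only on $r,\mu,R$, such that for $c_0\tau^\kappa\le1/2$ and all $m$
\[
\Bigl\|\Phi^\tau(v)-\sum_{j\le2m+1}U_j(\tau;v)\Bigr\|_r\le c\,(c_0\tau^\kappa)^{m+1}.
\]
With $\kappa=1$, the same holds on $\T^d$ for $r>d/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:str}, we can apply Lemma~\ref{lem:major} to $a_j=\|U_j\|_{X^r([0,\tau])}$ with $a=cR$ and $b=c\tau^{1/2}$. If $r>d/2$, we use instead \eqref{tame} and $a_j=\sup_{[0,\tau]}\|U_j\|_r$, with $b=c\tau$. In both cases $a_{2l+1}\le c(c_0\tau^\kappa)^l$. So $\sum_jU_j$ converges absolutely and solves the Duhamel equation. By uniqueness it equals $\Phi^t(v)$, and it remains to sum the tail.
\end{proof}

\begin{theorem}\label{thm:1d}
Let $d=1$, $r\ge0$, $u_0\in H^r(\T)$ and $T>0$. There are constants $c,c_0,\tau_0,E_0>0$, depending only on $r$, $\mu$, $T$ and $\|u_0\|_r$, with the following property. If $\tau\le\tau_0$ and
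\[
E:=\tau^{-1}\bigl((c_0\tau^\kappa)^{m+1}+\varepsilon\bigr)+\sigma_N\le E_0,
\]
then the scheme \eqref{scheme} satisfies
\[
\|u(t_n)-u^n\|_r\le cE\qquad\text{for }t_n\le T .
\]
Each step takes $\mathcal O(m^{15}N\log^3(N/\varepsilon))$ operations.
\end{theorem}

\begin{proof}
As in \cite{CLWY}, we extend the numerical solution to continuous time and treat it as a perturbation of \eqref{nls}. For $t_n\le t<t_{n+1}$ put $w(t)=\Phi^{t-t_n}(u^n)$ and $[t]=t_n$. Let
\[
R=1+\sup_{[0,T+1]}\|u\|_r,\qquad F(w)=-i\mu|w|^2w,\qquad\delta_n=u^{n+1}-\Pi_N\Phi^\tau(u^n).
\]
Take $c_0$ from Lemma~\ref{lem:local} and assume $c_0\tau_0^\kappa\le1/2$. Then
\begin{equation}\label{defect}
\|\delta_n\|_r\le c\tau E\qquad\text{whenever }\|u^n\|_r\le R .
\end{equation}

Let $\theta_1\le\min\{1,\theta_0(R)\}$ be fixed below, and let $\tau_0\le\theta_1/2$. Choose a multiple $\theta$ of $\tau$ in $[\theta_1/2,\theta_1]$. Then $[0,T]$ is covered by at most $1+2T/\theta_1$ consecutive intervals $I=[t_a,t_a+\theta]\subset[0,T+1]$. On such an interval put
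\[
\mathcal Dg(t)=\int_{t_a}^t\ee^{i(t-\xi)\partial_x^2}g(\xi)\dd\xi,\qquad
\mathcal D'g(t)=\int_{t_a}^{[t]}\ee^{i(t-\xi)\partial_x^2}(1-\Pi_N)g(\xi)\dd\xi .
\]
We claim that
\begin{equation}\label{Dprime}
\|\mathcal D'g\|_{X^r(I)}\le c\|(1-\Pi_N)g\|_{Y^r(I)}\le c\|g\|_{Y^r(I)} .
\end{equation}
Write $\int_{t_a}^{[t]}=\int_{t_a}^t-\int_{[t]}^t$. The first integral is covered by \eqref{str}. To the second we apply \eqref{str} on each time step. This bounds the supremum norm and the $L^4$ norm on that step by $c\tau^{1/8}$ and $c\tau^{1/4}$, respectively, times the $L^{4/3}$ norm of the forcing on the same step. Since $\ell^{4/3}\subset\ell^4$ and $\tau\le\theta$, the claim follows.

Because $u^l\in\PP_N$, the jump of $w$ at $t_{l+1}$ is
\[
\delta_l-(1-\Pi_N)\Phi^\tau(u^l)=\delta_l-\int_{t_l}^{t_{l+1}}\ee^{i(t_{l+1}-\xi)\partial_x^2}(1-\Pi_N)F(w(\xi))\dd\xi .
\]
Between the jumps $w$ solves \eqref{nls}. For $t\in I$ we therefore have
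\begin{equation}\label{erreq}
\begin{aligned}
(w-u)(t)={}&\ee^{i(t-t_a)\partial_x^2}\bigl(u^a-u(t_a)\bigr)+\sum_{t_a<t_{l+1}\le t}\ee^{i(t-t_{l+1})\partial_x^2}\delta_l\\
&+(\mathcal D-\mathcal D')\bigl(F(w)-F(u)\bigr)(t)-\mathcal D'F(u)(t).
\end{aligned}
\end{equation}

Let $y_n=\|\mathbf 1_{[t_a,t_n]}(w-u)\|_{X^r(I)}$, so that $y_a=\|u^a-u(t_a)\|_r$. Suppose that $y_n\le1$ and $t_{n+1}\in I$. Then $\|u^l\|_r\le R$ for $a\le l\le n$. Apply \eqref{persist} to $u$ on $I$ and to $w$ on $[t_n,t_{n+1})$. It follows that $u$ and $\mathbf 1_{[t_a,t_{n+1})}w$ have norm at most $cR$ in $X^r(I)$. For $t\le t_{n+1}$ the right-hand side of \eqref{erreq} involves $w$ only on $[t_a,t_{n+1})$. Hence Lemma~\ref{lem:str}, \eqref{sigma}, \eqref{defect} and \eqref{Dprime} give
\[
y_{n+1}\le c\,(y_a+E)+c\,\theta^{1/2}R^2y_{n+1},
\]
with $c$ independent of $\theta$. Fix $\theta_1$ so that $c\theta_1^{1/2}R^2\le1/2$. Then $y_{n+1}\le2c(y_a+E)$.

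The initial error is at most $\sigma_N\le E$, and the number of intervals $I$ is bounded. If $E_0$ is small, the hypothesis $y_n\le1$ is thus maintained throughout, and induction proves the error bound. In particular $\|u^n\|_0\le R$, so the cost follows from Theorem~\ref{thm:fast}.
\end{proof}

Keeping $m$ fixed gives convergence of any order without loss of derivatives.

\begin{corollary}\label{cor:order}
Let $d=1$, $r\ge0$, $u_0\in H^r(\T)$ and $\nu\in\mathbb N$. Take $\varepsilon=\tau^{\nu+1}$, and take $m=\nu$ if $r>1/2$ and $m=2\nu+1$ otherwise. There are $\tau_0$ and $N_0$ such that, for all $\tau\le\tau_0$, $N\ge N_0$ and $t_n\le T$,
\[
\|u(t_n)-u^n\|_r\le c\,(\tau^\nu+\sigma_N).
\]
Here $c$ and $\tau_0$ depend only on $\nu,r,\mu,T$ and $\|u_0\|_r$. Each step takes $\mathcal O(N\log^3(N/\tau))$ operations.\qed
\end{corollary}

Keeping $\tau$ fixed instead gives a quasi-linear bound for the whole computation.

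\begin{corollary}\label{cor:opt}
Let $d=1$, $s>r\ge0$, $T>0$ and $\|u_0\|_s\le R$. From $\Pi_Nu_0$ one can compute $u(T)$ with an $H^r$ error $\mathcal O(N^{r-s})$ in a total of $\mathcal O(N\log^{18}N)$ operations. Conversely, every deterministic algorithm that reads at most $2N$ Fourier coefficients of $u_0$ has an $H^r$ error of at least $cN^{r-s}$ for some $u_0$ with $\|u_0\|_s\le R$. The constants depend only on $s,r,\mu,T,R$.
\end{corollary}

\begin{proof}
Fix $\tau\le\tau_0$ with $T/\tau\in\mathbb N$ and $c_0\tau^\kappa\le1/2$. Put $m=\lceil(s-r)\log_2N\rceil$ and $\varepsilon=N^{r-s}$. By \eqref{sigmarate} we have $E\le cN^{r-s}$, so Theorem~\ref{thm:1d} applies for all large $N$.

For the converse, run the algorithm on $u_0=0$. Some frequency $k$ with $|k|\le N$ is not read. The algorithm therefore returns the same output for $u_0=\rho\ee^{ikx}$, where $\rho>0$ is chosen so that $\|u_0\|_s=R$. The corresponding solution is $\rho\ee^{ikx-i(k^2+\mu\rho^2)t}$, and its $H^r$ norm is at least $R(2N)^{r-s}$. For one of the two inputs the error is at least half of this.
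\end{proof}

\section{Construction of an integrator in higher dimensions}\label{sec:cd}

For $d\ge2$ we have no Lax pair at our disposal. We evaluate instead the part of \eqref{duh} in which at most one frequency exceeds $\tau^{-1/2}$. Splittings at this frequency are familiar from \cite{ORS,CLWY}. Here we keep all interactions with one high frequency, resonant or not. Fix $s\ge r>d/2$ and put
\begin{equation}\label{nu}
\nu=s-\frac r2-\frac d4>0,\qquad M=2\lceil\nu\rceil+1,\qquad K=\min\{N,\lfloor\tau^{-1/2}\rfloor\}.
\end{equation}
Let $v\in\PP_N$ with $\|v\|_s\le R$. Constants may now depend on $d,s,r,\mu,R$.

Write $v^\flat=\Pi_Kv$ and $v^\sharp=v-v^\flat$. Let $V_j(t)=U_j(t;v^\flat)$, and let $W_j$ be the part of $U_j(t;v^\flat+v^\sharp)$ that is real-linear in $v^\sharp$. Thus $W_1=\ee^{it\Delta}v^\sharp$ and
\begin{equation}\label{W}
W_j(t)=-i\mu\sum_{j_1+j_2+j_3=j}\int_0^t\ee^{i(t-\xi)\Delta}\bigl[2V_{j_1}\overline{V_{j_2}}W_{j_3}+V_{j_1}V_{j_2}\overline{W_{j_3}}\bigr](\xi)\dd\xi .
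\end{equation}
Put $\Theta^\tau(v)=\sum_{j\le M}(V_j+W_j)(\tau)$.

\begin{lemma}\label{lem:locald}
For $\rho\in\{r,s\}$ and $\tau\le\tau_0(R)$ we have $\|\Phi^\tau(v)-\Theta^\tau(v)\|_\rho\le c\,\tau^{1+s-\rho/2-d/4}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, the terms with $j>M$ contribute $\mathcal O(\tau^{1+\nu})$ in $H^s$. For $3\le j\le M$, the term $U_j(\tau;v)$ is a $j$-linear Fourier multiplier in $v$ and $\bar v$ with symbol $\mathcal O(\tau)$. The difference $U_j-V_j-W_j$ collects the terms with at least two arguments $v^\sharp$ or $\overline{v^\sharp}$. Either $v^\sharp=0$, or all its frequencies exceed $\tau^{-1/2}$ in modulus. Hence
\[
\|v^\sharp\|_\rho\le c\tau^{(s-\rho)/2},\qquad\|v^\sharp\|_A\le c\tau^{s/2-d/4}\le c\tau^{(s-\rho)/2},
\]
and \eqref{tame} gives the assertion.
\end{proof}

To compute $\Theta^\tau(v)$ we divide frequency space into cubes of side $K$ and separate the variables on each cube, in the spirit of the fast multipole method \cite{GR}. Let $\ell=2+\log(N/\tau)$.

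\begin{definition}
A function $g$ on $[0,\tau]\times\T^d$ is \emph{$C$-elementary} if
\[
g(t)=(t/\tau)^a\,b\;\ee^{i\iota t\Delta}f,\qquad\iota=\pm1,\quad b\in\PP_{CK},\quad f\in\ee^{i\bk_0\cdot x}\PP_{CK},
\]
where $\bk_0\in\Z^d$, $|\bk_0|\le CN$, $a$ is an integer in $[0,\ell^C]$, and $\|b\|_A,\|f\|_A\le\exp(\ell^C)$.
\end{definition}

\begin{lemma}\label{lem:elem}
For every $C$ there is $C'$ with the following property. If $g$ is $C$-elementary, then $\int_0^t\ee^{i(t-\xi)\Delta}g(\xi)\dd\xi$ differs from a sum of at most $\ell^{C'}$ functions that are $C'$-elementary by at most $\exp(-\ell^C)$ in $\|\cdot\|_A$, uniformly in $t\in[0,\tau]$. These functions can be computed in $K^d\ell^{C'}$ operations.
\end{lemma}

\begin{proof}
With $\Omega=|\bk+\bp|^2-\iota|\bk|^2$, the integral equals
\begin{equation}\label{bilin}
\sum_{\bp,\bk}\hat b_\bp\hat f_\bk\,\ee^{i(\bk+\bp)\cdot x}\,\ee^{-i\iota t|\bk|^2}Z(t,\Omega),\qquad
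Z(t,\Omega)=\int_0^t\ee^{-i(t-\xi)\Omega}(\xi/\tau)^a\dd\xi .
\end{equation}
Let $\Omega_0=\Omega_0(\bp)$ be the value of $\Omega$ at $\bk=\bk_0$, and put $\bk'=\bk-\bk_0$. Then
\[
\Omega-\Omega_0=2\bp\cdot\bk'+(1-\iota)\bigl(2\bk_0\cdot\bk'+|\bk'|^2\bigr).
\]
If $\iota=-1$ we have $|\bk_0|^2\le\Omega_0$. For both signs it follows that
\[
|\Omega-\Omega_0|\le C_1K^2+|\Omega_0|/4,\qquad C_1=C_1(C,d).
\]
We distinguish two cases, which depend on $\bp$ alone. Let $L$ be a positive integer.

If $|\Omega_0|\le4C_1K^2$, then $\tau|\Omega|\le6C_1$. We replace the exponential in $Z$ by its Taylor polynomial of degree less than $L$. This changes $Z$ by at most $(6C_1)^L/L!$.

If $|\Omega_0|>4C_1K^2$, then $|1-\Omega/\Omega_0|\le1/2$, and $\Omega$ is a nonzero integer. Integration by parts gives
\[
Z(t,\Omega)=P(t)-\ee^{-it\Omega}P(0),\qquad
P(t)=\tau\sum_{l=0}^a\frac{(-1)^la!}{(a-l)!}\,\frac{(t/\tau)^{a-l}}{(i\tau\Omega)^{l+1}} .
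\]
In $P$ we replace $1/\Omega$ by $\Omega_0^{-1}\sum_{n<L}(1-\Omega/\Omega_0)^n$, which differs from it by at most $2^{-L}$. This changes $Z$ by at most $2(a+1)^2(2(a+1)/\tau)^a2^{-L}$.

If $L$ is a sufficiently large fixed power of $\ell$, rounded up, the total change of \eqref{bilin} is at most $\exp(-\ell^C)$. In both cases $Z$ has been replaced by $P_1(t/\tau,\bk')+\ee^{-it\Omega}P_2(\bk')$, where $P_1,P_2$ are polynomials whose coefficients depend on $\bp$. Their degrees, the logarithms of the sizes of their coefficients, and the work to compute them for one $\bp$ are bounded above by a fixed power of $\ell$. A monomial $\gamma(\bp)(t/\tau)^{a'}(\bk')^{\boldsymbol\alpha}$ of $P_1$ contributes to \eqref{bilin} the elementary function
\[
(t/\tau)^{a'}b'\,\ee^{i\iota t\Delta}f',\qquad\hat b'_\bp=\gamma(\bp)\hat b_\bp,\quad\hat f'_\bk=(\bk')^{\boldsymbol\alpha}\hat f_\bk .
\]
Since $\iota|\bk|^2+\Omega=|\bk+\bp|^2$, a monomial of $P_2$ contributes $\ee^{it\Delta}(b'f')$, which is also elementary. After the factor $\ee^{i\bk_0\cdot x}$ has been removed, the product $b'f'$ is computed by FFTs on $\mathcal O(K^d)$ points.
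\end{proof}

\begin{lemma}\label{lem:fastd}
In $N^d\ell^c$ operations one can compute $\tilde\Theta^\tau(v)\in\PP_N$ with $\|\tilde\Theta^\tau(v)-\Pi_N\Theta^\tau(v)\|_s\le\tau^{1+\nu}$.
\end{lemma}

\begin{proof}
Let $C$ be large. The functions $V_j$ and $\overline{V_j}$, $j\le M$, extend to entire functions of $t$ with values in $\PP_{MK}$. Since $\tau K^2\le1$, the operators $\ee^{\pm it\Delta}$ are uniformly bounded on $(\PP_{MK},\|\cdot\|_A)$ for complex $|t|\le2\tau$. By \eqref{duh}, the extensions are bounded on this disc. By Cauchy's estimate, their Taylor polynomials in $t/\tau$ of degree $\mathcal O(\ell^C)$ have bounded coefficients and approximate them on $[0,\tau]$ up to $\exp(-\ell^C)$. The coefficients are found in $K^d\ell^c$ operations by comparing powers of $t$ in $\partial_tV_j=i\Delta V_j-i\mu\sum V_{j_1}\overline{V_{j_2}}V_{j_3}$.

Split $v^\sharp$ into $\mathcal O((N/K)^d)$ pieces with frequencies in cubes of side $K$. As $W_j$ is additive in $v^\sharp$, we treat each piece separately. For one piece, $W_1$ is elementary. The conjugate of an elementary function is elementary, and its product with one of the above Taylor polynomials is a sum of elementary functions. Hence \eqref{W} and at most $M$ rounds of Lemma~\ref{lem:elem} approximate every $W_j$ by a sum of at most $\ell^c$ elementary functions, in $K^d\ell^c$ operations. Their evaluation at $t=\tau$ has a cost of the same form.

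Multiplication by $V_j$ and the Duhamel integral are bounded in the norm $\sup_{[0,\tau]}\|\cdot\|_A$. So errors made in one round grow only by a constant factor in later rounds. After summing over the pieces and applying $\Pi_N$, the $H^s$ error is at most $cN^{d+s}\exp(-\ell^C)$. This is at most $\tau^{1+\nu}$ if $C$ is large enough.
\end{proof}

Our integrator in $d$ dimensions is
\begin{equation}\label{schemed}
u^0=\Pi_Nu_0,\qquad u^{n+1}=\tilde\Theta^\tau(u^n).
\end{equation}

\section{Error analysis in higher dimensions}\label{sec:ad}

\begin{theorem}\label{thm:dd}
Let $s\ge r>d/2$, and let $u\in C([0,T];H^s(\T^d))$ solve \eqref{nls}. Put $\sigma_N^*=\sup_{[0,T]}\|(1-\Pi_N)u\|_r$, so that $\sigma_N^*\to0$ and $\sigma_N^*\le cN^{r-s}$. There are $\tau_0$ and $N_0$ such that, for $\tau\le\tau_0$, $N\ge N_0$ and $t_n\le T$, the scheme \eqref{schemed} satisfies
\[
\|u(t_n)-u^n\|_r\le c\bigl(\tau^{\,s-r/2-d/4}+\sigma_N^*\bigr).
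\]
Each step takes at most $N^d(2+\log(N/\tau))^c$ operations. The constants $c$ and $\tau_0$ depend on $u$ only through $\sup_{[0,T]}\|u\|_s$.
\end{theorem}

\begin{proof}
Let $R=1+\sup_{[0,T]}\|u\|_s$. By \eqref{tame} and Gronwall's lemma there is $c_1=c_1(R)$ such that, for $v,\tilde v\in H^s$ with $\|v\|_r,\|\tilde v\|_r\le R$ and for small $\tau$,
\[
\|\Phi^\tau(v)\|_s\le(1+c_1\tau)\|v\|_s,\qquad
\|\Phi^\tau(v)-\Phi^\tau(\tilde v)-\ee^{i\tau\Delta}(v-\tilde v)\|_r\le c_1\tau\|v-\tilde v\|_r .
\]
Put $R_1=\ee^{c_1T}R$ and $y_n=\|\Pi_Nu(t_n)-u^n\|_r$, so that $y_0=0$. Suppose that $\|u^l\|_r\le R$ and $\|u^l\|_s\le R_1$ for $l\le n$; this is true for $n=0$. Lemmas~\ref{lem:locald} and~\ref{lem:fastd}, used with $R_1$, give for these $l$
\[
\|u^{l+1}\|_s\le(1+c_1\tau)\|u^l\|_s+c\tau^{1+s/2-d/4},\qquad
y_{l+1}\le y_l+c_1\tau(y_l+\sigma_N^*)+c\tau^{1+\nu}.
\]
For $t_{n+1}\le T$ it follows that
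\[
\|u^{n+1}\|_s\le\ee^{c_1T}\bigl(R-1+cT\tau^{s/2-d/4}\bigr),\qquad y_{n+1}\le c(\tau^\nu+\sigma_N^*).
\]
For small $\tau_0$ and large $N_0$ these bounds are at most $R_1$ and $1$, respectively. This closes the induction. The error is at most $y_n+\sigma_N^*$, and the cost is given by Lemma~\ref{lem:fastd}.
\end{proof}

\begin{corollary}
Let $r>d/2$. With $s=\max\{r,\,r+2-\frac12(r-\frac d2)\}$, the scheme \eqref{schemed} has order at least two in $H^r$ for solutions in $H^s$. With $s=r$, it has order $\frac12(r-\frac d2)$ without loss of derivatives.\qed
\end{corollary}

\section{Conclusions}\label{sec:concl}

For the cubic Schr\"odinger equation on the circle, quasi-linear cost per step is compatible with any order of convergence and no loss of derivatives, for all $r\ge0$. Up to logarithmic factors, computing a rough solution at a fixed time is no more expensive than reading the initial data to the same accuracy. In higher dimensions the loss is reduced for all $r>d/2$, and it vanishes at order $\nu$ when $r\ge d/2+2\nu$. We do not know whether it can be removed for every $r>d/2$; our method does not evaluate interactions of two or more frequencies above $\tau^{-1/2}$.

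These are asymptotic results, and we report no numerical experiments. The logarithmic factors have not been optimized, and the algorithms require extended precision. Whether they can be made competitive with \cite{KOS,LWW} at moderate $N$ remains to be seen.

\end{document}
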